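\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\def\id{{1\hskip-2.5pt{\rm l}}}

\begin{document}

\title{The size of systematic quantum noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We improve Polterovich's lower bound $c/(N^2m)$ for the systematic noise of a quantized $N$-element partition of unity to $c/(N\sqrt m)$, where $m$ is the quantum number, and we prove that both exponents are optimal. For partitions with supports of small diameter the noise stays close to its maximal value $1$ in the classical limit.
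\end{abstract}

\section{Introduction}

A partition of unity on a closed symplectic manifold models an attempt to find out in which of $N$ regions of the phase space a classical system lies. The Berezin-Toeplitz quantization with quantum number $m$ turns it into a positive operator valued measure (POVM) $A^{(m)}$. The {\it systematic noise} $\cN_s(A^{(m)})\in[0,1]$ measures the unsharpness which survives the removal of classical randomness. The main theorem of Polterovich's paper \cite{P1} states that if each region can be moved into one fixed displaceable set, then
\begin{equation}\label{eq-old}
\cN_s(A^{(m)})\geq \frac{c}{N^2m}\quad\text{for all sufficiently large } m\;.
\end{equation}

Later work has concentrated on the coefficient of $1/m$, which comes from lower bounds on Poisson brackets. On surfaces the dependence on $N$ was removed \cite{BLT,Pay}. In higher dimensions $N$ was replaced by the degree or the multiplicity of the cover \cite{P2,Sey,Ish,Tan,AD}. Covers which shrink as $m\to\infty$ were treated in \cite{CP}. These results bound the {\it inherent} noise introduced in \cite{P2}, a smaller quantity which is $O(1/m)$ for every fixed smooth partition. They therefore cannot change the power of $m$ in \eqref{eq-old}. The true dependence of the systematic noise on $m$ was left open in \cite[Section 2.3]{P2}.

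We prove the following. {\it Under the hypothesis of \eqref{eq-old} the systematic noise is at least $c/(N\sqrt m)$, and neither exponent can be improved. If the regions have diameter at most $\varepsilon$, the noise is at least $1-\const\cdot(\varepsilon^2+1/m)$.} The precise statements are in Section \ref{sec-main}. The first lower bound rests on an exponentiated unsharpness principle (Section \ref{sec-weyl}). Its optimality is proved by combining almost commuting matrices (Section \ref{sec-unsm}) with a symplectic construction (Section \ref{sec-flex}). The second lower bound comes from an index argument (Section \ref{sec-fine}). Section \ref{sec-disc} lists what remains open.

\section{Symplectic preliminaries}

Let $(M,\omega)$ be a closed connected symplectic manifold. In Darboux coordinates $\omega=\sum dp_j\wedge dq_j$, a Hamiltonian $f$ generates the flow $\dot q=\partial f/\partial p$, $\dot p=-\partial f/\partial q$. A set is {\it displaceable} if some Hamiltonian diffeomorphism moves it off its closure. It is {\it dominated} by an open set $U$ if some Hamiltonian diffeomorphism moves it into $U$.

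A {\it partition of unity} is a collection of non-negative functions $f_1,\dots,f_N$ with sum $1$. They are smooth unless stated otherwise. We call the partition {\it $U$-dominated} if each support is dominated by $U$. Equivalently, it is subordinated to a cover by open sets dominated by $U$. Put
$$\nu_c(\{f_j\})=\max_{x,y\in[-1,1]^N}\Big\|\Big\{\sum x_jf_j,\sum y_jf_j\Big\}\Big\|\;.$$
Throughout, $\|\cdot\|$ is the uniform norm on functions and the operator norm on operators. The only Floer-theoretic input is the following result.

\begin{thm}[{\cite[Theorem 3.1]{P1}}, cf. \cite{EPZ}]\label{thm-rigid}
For every displaceable open set $U\subset M$ there is $C>0$ such that $\nu_c(\{f_j\})\geq C/N^2$ for all $U$-dominated partitions of unity with $N$ elements.
\end{thm}

\section{Preliminaries on POVMs}

Let $H$ be a finite-dimensional complex Hilbert space. A POVM $B$ on a measurable space $\Theta$ is a countably additive measure whose values are positive operators on $H$, with $B(\Theta)=\id$. For a bounded measurable function $u:\Theta\to\C$ write $B(u)=\int u\,dB$. For real $u$ the {\it noise operator} is $\Delta_B(u)=B(u^2)-B(u)^2$. The {\it magnitude of noise} is
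$$\cN(B)=\sup\{\|\Delta_B(u)\|\;:\; u:\Theta\to[-1,1]\ \text{measurable}\}\in[0,1]\;.$$

A POVM on $\{1,\dots,N\}$ is a collection $A=\{A_j\}$ of positive operators with sum $\id$, and $A(x)=\sum x_jA_j$. It is a {\it smearing} of $B$ if $A_j=B(\gamma_j)$ for a measurable partition of unity $\{\gamma_j\}$ on $\Theta$. Following \cite{P1}, the {\it systematic noise} is
$$\cN_s(A)=\inf\{\cN(B)\;:\;A\ \text{is a smearing of}\ B\}\;.$$
It vanishes if the $A_j$ commute, since $A$ is then a smearing of their joint spectral measure.

By Naimark's theorem there are a Hilbert space $\cK$ with a projector valued measure on $\Theta$ and an isometry $V:H\to\cK$ such that $B(u)=V^*uV$. Here functions act on $\cK$ through the projector valued measure. Consider the seminorm
$$\|u\|_B=\|(\id-VV^*)uV\|\leq\|u\|\;.$$
The identity $B(uw)-B(u)B(w)=V^*u(\id-VV^*)wV$, which also underlies Janssens' inequality \cite{J} used in \cite{P1}, shows that for real $u$ and complex $w$
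\begin{equation}\label{eq-mult}
\|u\|_B^2=\|\Delta_B(u)\|\;,\qquad \|B(uw)-B(u)B(w)\|\leq\|u\|_B\,\|w\|_B\;.
\end{equation}

\section{Unsharpness and the Weyl relation}\label{sec-weyl}

The unsharpness principle of \cite{P1} bounds $\cN_s(A)$ from below by the commutators $[A(x),A(y)]$. But $\cN(B)$ controls all bounded functions on $\Theta$, however rapidly they oscillate. This lets us pass to commutators of unitaries, as in the Weyl form of the canonical commutation relation (cf. also \cite{Voi}).

\begin{thm}\label{thm-weyl}
Let $A$ be a POVM on $\{1,\dots,N\}$. For all $x,y\in[-1,1]^N$ and $t>0$,
$$\big\|e^{itA(x)}e^{itA(y)}e^{-itA(x)}e^{-itA(y)}-\id\big\|\leq 8t\,\cN_s(A)\;.$$
\end{thm}

\begin{proof}
Let $A_j=B(\gamma_j)$. Take a real function $u$ and a complex function $w$ on $\Theta$, both bounded by $1$. Splitting $e^{isu}w$ into real and imaginary parts gives $\|e^{isu}w\|_B\leq2\sqrt{\cN(B)}$ for all $s\in\R$. By \eqref{eq-mult}, the derivative
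$$\frac{d}{ds}\Big(e^{-isB(u)}B(e^{isu}w)\Big)=ie^{-isB(u)}\Big(B(ue^{isu}w)-B(u)B(e^{isu}w)\Big)$$
has norm at most $2\cN(B)$. Hence
$$\|B(e^{\pm itu}w)-e^{\pm itB(u)}B(w)\|\leq2t\,\cN(B)\;.$$
Now let $u=\sum x_j\gamma_j$ and $v=\sum y_j\gamma_j$, so that $B(u)=A(x)$ and $B(v)=A(y)$. Apply the last inequality four times to $\id=B(e^{itu}e^{itv}e^{-itu}e^{-itv})$, removing the factors from the left one by one. Then take the infimum over $B$.
\end{proof}

\section{Berezin-Toeplitz quantization}

As in \cite{P1}, a Berezin-Toeplitz quantization of $M$ is a sequence of linear maps $T_m$ from $C^\infty(M)$ to the Hermitian operators on finite-dimensional Hilbert spaces $H_m$ such that, for fixed $f,g$ and $m\to\infty$,
\begin{itemize}
\item[(BT1)] $T_m(1)=\id$;
\item[(BT2)] $T_m(f)\geq0$ if $f\geq0$;
\item[(BT3)] $\|T_m(f)\|=\|f\|+O(1/m)$;
\item[(BT4)] $im[T_m(f),T_m(g)]=T_m(\{f,g\})+O(1/m)$;
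\item[(BT5)] $T_m(f^2)=T_m(f)^2+O(1/m)$.
\end{itemize}
The remainders are measured in the operator norm. Polarizing (BT5) and using (BT4), we get
\begin{equation}\label{eq-prod}
T_m(f)T_m(g)=T_m(fg)+O(1/m)\;.
\end{equation}
There is a POVM $G_m$ on $M$ with $T_m(f)=G_m(f)$, see \cite[Section 7]{P1}. This formula extends $T_m$ to bounded Borel functions. By (BT5), $\|f\|_{G_m}=O(m^{-1/2})$ for smooth $f$.

Our lower bounds use nothing else. The examples use the standard K\"ahler quantization of products of round spheres, which satisfies (BT1)--(BT5) by \cite{BMS}. It is the tensor product of the quantizations of the factors. On a single sphere, the operators corresponding to functions of the height commute with each other \cite[Example 8.2]{P1}.

\section{The main theorem}\label{sec-main}

Fix a Berezin-Toeplitz quantization of $M$. For a partition of unity $\{f_j\}$ put $A^{(m)}=\{T_m(f_j)\}$.

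\begin{thm}\label{thm-main}
For every smooth partition of unity,
\begin{equation}\label{eq-main}
\liminf_{m\to\infty}\sqrt m\,\cN_s(A^{(m)})\geq\frac{\sqrt{\nu_c(\{f_j\})}}{4\sqrt\pi}\;.
\end{equation}
In particular, let $U$ be a displaceable open set and let $C$ be the constant from Theorem \ref{thm-rigid}. Then every $U$-dominated partition of unity with $N$ elements satisfies
\begin{equation}\label{eq-main2}
\cN_s(A^{(m)})\geq\frac{\sqrt C}{8N\sqrt m}
\end{equation}
for all sufficiently large $m$.
\end{thm}

Any lower bound on $\nu_c$ can be inserted in \eqref{eq-main}. For instance, on a surface $\nu_c\geq\const/e$ whenever the partition is subordinated to a cover by sets of displacement energy at most $e$ \cite{BLT}. The noise is then at least $\const/\sqrt{em}$ for large $m$, regardless of $N$. In general both exponents in \eqref{eq-main2} are optimal.

\begin{thm}\label{thm-sharp}
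For every $\eta>0$ there are a product of spheres $M$, a displaceable open set $U\subset M$ and a constant $C'$ with the following property. For every sufficiently large $N$ there is a $U$-dominated partition of unity with $N$ elements whose standard quantization satisfies
$$\cN_s(A^{(m)})\leq\frac{C'}{N^{1-\eta}\sqrt m}$$
for all sufficiently large $m$.
\end{thm}

Thus a bound $c(M,U)N^{-\alpha}m^{-\beta}$ can hold in the generality of \eqref{eq-old} only if $\beta>1/2$, or $\beta=1/2$ and $\alpha\geq1$. If the supports are small in the metric sense, the noise does not decay at all.

\begin{thm}\label{thm-fine}
Fix a Riemannian metric on $M$. There is a constant $C''$ such that for every $m$, every $\varepsilon>0$ and every finite Borel partition of unity whose supports have diameter at most $\varepsilon$,
$$\cN_s(A^{(m)})\geq1-C''\Big(\varepsilon^2+\frac1m\Big)\;.$$
\end{thm}

Theorem \ref{thm-fine} applies to indicator functions. Hence, for a partition $M=\bigsqcup X_j$ into Borel sets of sufficiently small diameter, the POVM $\{G_m(X_j)\}$ is non-commutative for all large $m$. This answers the first question of \cite[Section 10]{P1} when smallness is measured by the diameter.

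\medskip
\noindent{\bf Proof of Theorem \ref{thm-main}:}
We may assume that $\nu:=\nu_c(\{f_j\})>0$. Choose $x,y$ realizing the maximum, and let $h$ be the corresponding Poisson bracket, so that $\|h\|=\nu$. Put $a=A^{(m)}(x)$, $b=A^{(m)}(y)$ and $c=i[a,b]$. By (BT4), $c=T_m(h)/m+O(m^{-2})$. By (BT4) again, $[a,c]$ and $[b,c]$ are $O(m^{-2})$. Taylor's formula gives
$$e^{ita}be^{-ita}=b+tc+O(t^2m^{-2})\;.$$
For Hermitian $X,Y$ one has the standard inequalities $\|e^{iX}-e^{iY}\|\leq\|X-Y\|$ and $\|e^{i(X+Y)}-e^{iY}e^{iX}\|\leq\frac12\|[X,Y]\|$. Therefore
$$e^{ita}e^{itb}e^{-ita}=e^{i(tb+t^2c)}+O(t^3m^{-2})=e^{it^2c}e^{itb}+O(t^3m^{-2})\;.$$
Taking $t=\sqrt{\pi m/\nu}$, we obtain
$$e^{ita}e^{itb}e^{-ita}e^{-itb}=e^{i\pi T_m(h)/\nu}+O(m^{-1/2})\;.$$
By (BT3), $T_m(h)$ has an eigenvalue $\pm\nu+O(1/m)$. So the exponential on the right has an eigenvalue $-1+O(1/m)$, and Theorem \ref{thm-weyl} yields
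$$2-O(m^{-1/2})\leq8\sqrt{\pi m/\nu}\;\cN_s(A^{(m)})\;.$$
This is \eqref{eq-main}. Since $4\sqrt\pi<8$, Theorem \ref{thm-rigid} gives \eqref{eq-main2}.
\qed

\section{Construction of unsmearings}\label{sec-unsm}

To bound $\cN_s(A)$ from above we must represent $A$ {\it exactly} as a smearing. The following notion is convenient. For $0<\tau<1$, call $A$ {\it $\tau$-commutative} if there are an operator $W$ on $H$ and commuting positive operators $C_j$ such that
$$W^*C_jW\leq A_j\quad\text{for all }j,\qquad\sum_jW^*C_jW\geq(1-\tau)\id\;.$$
This property is preserved when an element of $A$ is split into equal parts. It also passes from $A$ to $\{A_j\otimes A'_k\}$ for any commutative POVM $A'$: use $W\otimes\id$ and $C_j\otimes A'_k$.

\begin{lemma}\label{lem-tau}
If $A$ is $\tau$-commutative, then $\cN_s(A)\leq9\tau$.
\end{lemma}

\begin{proof}
The operator $\Sigma=\sum C_j$ is invertible. Replacing $W$ by $\Sigma^{1/2}W$ and $C_j$ by $\Sigma^{-1}C_j$, we may assume that $\sum C_j=\id$ and $(1-\tau)\id\leq W^*W\leq\id$. Let $P=\{P_\alpha\}$ be the joint spectral measure of the $C_j$. The operators $W^*P_\alpha W$, together with the operators $A_j-W^*C_jW$, form a POVM $B$, and $A$ is a smearing of $B$.

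The operators of the second kind add up to at most $\tau\id$. The unitary factor $W_0$ in the polar decomposition of $W$ satisfies $\|W-W_0\|\leq\tau$. Hence $\|B(u)-W_0^*P(u)W_0\|\leq3\tau$ whenever $|u|\leq1$, where $P(u)$ is formed from the values of $u$ on outcomes of the first kind. The map $u\mapsto W_0^*P(u)W_0$ is multiplicative, so $\|\Delta_B(u)\|\leq3\tau+6\tau$.
\end{proof}

Call a smooth map $\Phi=(\Phi_1,\dots,\Phi_d):M\to\R^d$ {\it tame} if there are commuting Hermitian operators $Z_1,\dots,Z_d$ on $H_m$ with $T_m(\Phi_l)-Z_l=O(m^{-1/2})$. We use the sharp form of Lin's theorem \cite{Lin} due to Kachkovskiy and Safarov \cite{KS}: {\it for any Hermitian matrices $X,Y$ there are commuting Hermitian matrices $X',Y'$ with $\|X-X'\|+\|Y-Y'\|\leq\const\cdot\|[X,Y]\|^{1/2}$, where the constant is absolute.} By (BT4), every smooth map to $\R^2$ is therefore tame. For spin components this use of Lin's theorem appears in \cite{H}. Products of tame maps are tame for the tensor product quantization.

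\begin{prop}\label{prop-upper}
For every tame map $\Phi$ there is $\kappa>0$ with the following property. Let $\rho_j=g_j^4$, $j=1,\dots,N$, where $g_j\in C_c^\infty(\R^d)$ are real and $\sum\rho_j=1$ near $\Phi(M)$. Suppose that $L>0$ and $\sum_j|\nabla\rho_j|\leq L$ on $\Phi(M)$. Then the POVM $\{T_m(\rho_j\circ\Phi)\}$ is $(\kappa L/\sqrt m)$-commutative for all sufficiently large $m$.
\end{prop}

\begin{proof}
Let $V:H_m\to\cK$ be a Naimark dilation of $G_m$. For an operator $X:H_m\to\cK$ and $\xi\in\R^d$ put
$$\delta_lX=\Phi_lX-XZ_l\;,\qquad\alpha_\xi X=e^{i\xi\cdot\Phi}Xe^{-i\xi\cdot Z}\;.$$
These operations commute, $\alpha_\xi$ preserves the norm, and $\partial\alpha_\xi/\partial\xi_l=i\alpha_\xi\delta_l$. We have
$$\|\delta_lV\|\leq\|\Phi_l\|_{G_m}+\|T_m(\Phi_l)-Z_l\|\leq\epsilon:=\kappa_0/\sqrt m\;,$$
with $\kappa_0>0$ independent of the $\rho_j$. In particular, the joint spectrum of $Z$ lies within distance $\sqrt d\,\epsilon$ of $\Phi(M)$. Put $r=m^{-1/5}$ and $\beta=m^{-3/5}$. Then
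$$\epsilon^2/r^2=O(\beta),\qquad\beta=o(\epsilon),\qquad\epsilon^2r^2/\beta=o(\epsilon),\qquad r=o(\beta^{1/4})\;.$$
The constants in $O(\cdot)$ and $o(\cdot)$ below may depend on the $\rho_j$.

\medskip
\noindent{\sc Step 1: localizing the dilation.} We use a Fourier cut-off of the kind employed in \cite{H}. Let $\mu$ be a Schwartz probability density on $\R^d$ such that $\hat\mu(x)=\int e^{i\xi\cdot x}\mu(\xi)\,d\xi$ is supported in the unit ball. Put
$$X=\int(\alpha_{\xi/r}V)\,\mu(\xi)\,d\xi\;,\qquad W=X^*V\;.$$
If $e$ is a joint eigenvector of $Z$ with eigenvalue $p\in\R^d$, then
\begin{equation}\label{eq-supp}
Xe=\hat\mu\big((\Phi-p)/r\big)Ve\;.
\end{equation}
Clearly $\|X\|\leq1$ and $\|\delta_lX\|\leq\epsilon$. Integration by parts gives
$$\delta_k\delta_lX=ir\int(\alpha_{\xi/r}\delta_lV)\,\partial_k\mu(\xi)\,d\xi=O(\epsilon r)\;.$$
Each $\alpha_{\xi/r}V$ is an isometry within distance $\sqrt d\,|\xi|\epsilon/r$ of $V$. Hence $X-V=O(\epsilon/r)$ and
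\begin{equation}\label{eq-XX}
\id-X^*X=\int(\alpha_{\xi/r}V-X)^*(\alpha_{\xi/r}V-X)\,\mu(\xi)\,d\xi=O(\beta)\;.
\end{equation}
Further, $WW^*=X^*X-(X-V)^*(\id-VV^*)(X-V)=\id+O(\beta)$. As $H_m$ is finite-dimensional, also $W^*W=\id+O(\beta)$.

Let $h$ be a smooth function on $\R^d$ which is constant outside a compact set. Write it as a constant plus a Fourier integral, use the identity $e^{i\xi\cdot\Phi}Y-Ye^{i\xi\cdot Z}=e^{i\xi\cdot\Phi}(Y-\alpha_{-\xi}Y)$, and expand $\alpha_{-\xi}Y$ by Taylor's formula. For $Y=X$ and $Y=\delta_lX$ this gives
\begin{align}
h(\Phi)X-Xh(Z)&=\sum_l(\partial_lh)(\Phi)\,\delta_lX+O(\epsilon r)\;,\label{eq-T1}\\
h(\Phi)\,\delta_lX-(\delta_lX)h(Z)&=O(\epsilon r)\;.\label{eq-T2}
\end{align}

\medskip
\noindent{\sc Step 2: an exact operator inequality.} Fix $j$ and write
$$F=\rho_j(\Phi),\quad R=\rho_j(Z),\quad D=FX-XR,\quad b_j=\big(|\nabla\rho_j|^2+(L/N)^2\big)^{1/4}\;.$$
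Let $H'\subset H_m$ be the spectral subspace $\{R\geq\beta\}$, and let $\cK'\subset\cK$ be the spectral subspace $\{F\geq\beta/2\}$. Since $|g_j|$ is Lipschitz and $r=o(\beta^{1/4})$, formula \eqref{eq-supp} shows that $XH'\subset\cK'$ for large $m$. Then also $DH'\subset\cK'$, and $F$ is invertible on $\cK'$. For $\zeta\in H'$ the relation $XR=FX-D$ yields
$$\|F^{-1/2}XR\zeta\|^2=\operatorname{Re}\langle XR\zeta,X\zeta\rangle-\operatorname{Re}\langle D\zeta,X\zeta\rangle+\|F^{-1/2}D\zeta\|^2\;.$$
By \eqref{eq-XX}, the first term on the right is $\langle R\zeta,\zeta\rangle+o(\epsilon)\|\zeta\|^2$. By \eqref{eq-T1} and the bound $|\nabla\rho_j|\leq\const\cdot\sqrt{\rho_j}$, the third term is $O(\epsilon^2+\epsilon^2r^2/\beta)\|\zeta\|^2=o(\epsilon)\|\zeta\|^2$.

To estimate the second term, note that \eqref{eq-T1} and \eqref{eq-T2} give
$$D=b_j(\Phi)D'b_j(Z)+O(\epsilon r)\;,\qquad D'=\sum_l(\partial_l\rho_j/b_j^2)(\Phi)\,\delta_lX\;,$$
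with $\|D'\|\leq d\epsilon$. Also $b_j(\Phi)X=Xb_j(Z)+O(\epsilon)$ by \eqref{eq-T1}. Hence
$$|\langle D\zeta,X\zeta\rangle|\leq d\epsilon\|b_j(Z)\zeta\|^2+o(\epsilon)\|\zeta\|^2\;.$$
Since $b_j^2\geq L/N$, we conclude that for large $m$
$$\|F^{-1/2}XR\zeta\|^2\leq\langle(R+S)\zeta,\zeta\rangle\;,\qquad S:=2d\epsilon\,b_j(Z)^2\;.$$
Define $C_j=R^2(R+S)^{-1}$ on $H'$ and $C_j=0$ on the orthogonal complement of $H'$. The last inequality says that $Y=F^{-1/2}XC_j^{1/2}$ is a contraction. Therefore $XC_jX^*=F^{1/2}YY^*F^{1/2}\leq F$, and
$$W^*C_jW\leq V^*FV=T_m(\rho_j\circ\Phi)\;.$$

\medskip
\noindent{\sc Step 3: the loss.} The $C_j$ are non-negative functions of $Z$, so they commute. By their definition,
$$C_j\geq\rho_j(Z)-2d\epsilon\,b_j(Z)^2-\beta\id\;.$$
On the spectrum of $Z$ we have $\sum\rho_j=1$ and $\sum b_j^2\leq2L+o(1)$. Thus $\sum C_j\geq(1-4dL\epsilon-o(\epsilon))\id$. Since $W^*W=\id+o(\epsilon)$, the proposition holds with $\kappa=5d\kappa_0$.
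\end{proof}

\begin{exam}{\rm
Let $\Phi:S^2\to\R^2$ be the orthogonal projection, and let the supports of the $\rho_j$ be tiny round discs. The support of each $\rho_j\circ\Phi$ lies in the union of two small spherical caps, so this partition is dominated by a displaceable cap. By Theorem \ref{thm-main} and Proposition \ref{prop-upper}, its systematic noise is of order exactly $m^{-1/2}$. If we split each function according to the connected components of its support, the noise becomes close to $1$ by Theorem \ref{thm-fine}.}
\end{exam}

\section{Flexibility of partitions of unity}\label{sec-flex}

To prove Theorem \ref{thm-sharp} we construct large sets which become displaceable once a thin ``barrier'' is removed, and then average over many barriers. That the removal of thin sets can destroy symplectic rigidity is known from \cite{SSVZ,HHO}. The lemma below combines the lifting map of Lalonde and McDuff \cite{LM} with the idea of displacement after stabilization by means of Hamiltonian loops, see \cite{EP}.

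For $\lambda\in\N$ let $S_\lambda$ be the round sphere of area $4\pi\lambda$, with angle $\theta$, height $r\in[-\lambda,\lambda]$ and symplectic form $d\theta\wedge dr$. We identify $S_1$ with the unit sphere in $\R^3$. A Hamiltonian diffeomorphism {\it costs at most $E$} if it is the time-one map of a Hamiltonian bounded by $E$ in absolute value. Costs add under compositions and direct products. A half-turn of $S_\lambda$ about any axis costs at most $\pi\lambda$.

\begin{lemma}\label{lem-lift}
For every $E>0$ there are $\lambda\in\N$ and $E'>0$ with the following property. Let $\phi$ be a Hamiltonian diffeomorphism of a closed symplectic manifold $Q$ of cost at most $E$. Let $X_+,X_-\subset Q$ be compact sets such that $X_+\cup\phi(X_-)$ is disjoint from $X_-\cup\phi(X_+)$. Then some Hamiltonian diffeomorphism of $Q\times S_\lambda$ of cost at most $E'$ takes $X_\pm\times\{|r|\leq2\}$ into $Q\times\{\pm r\geq3\}$ for both signs.
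\end{lemma}

It is essential that $\lambda$ and $E'$ do not depend on the distance between the sets.

\begin{proof}
Let $\phi_s$ be the flow of a Hamiltonian $h_s$ with $|h_s|\leq E$ and $\phi_1=\phi$. Choose a smooth function $\sigma:Q\to[-1,1]$ equal to $\pm1$ on $X_\pm\cup\phi(X_\mp)$. Fix a smooth function $\chi:S^1\to[0,1]$ equal to $0$ on an arc $I_0$ and to $1$ on an arc $I_1$. Fix smooth functions $\beta_0,\beta_1$ of mean value $1$ on $S^1$, supported in $I_0$ and $I_1$ respectively. Put $t=(5+E\|\chi'\|)/2$. Choose functions $\tau_1,\tau_3$ on $S^1$, depending only on $E$, with
$$\tau_1'=t(2-\beta_0-\beta_1)\;,\qquad\tau_3'=t(\beta_0-\beta_1)\;.$$
On $Q\times S^1\times\R$, with coordinates $(z,\theta,r)$, apply successively the time-one maps of the Hamiltonians
$$\sigma(z)\tau_1(\theta)\;,\qquad\chi(\theta)h_{s\chi(\theta)}(z)\;,\qquad\sigma(z)\tau_3(\theta)\;.$$
All three flows preserve $\theta$. The first and the third preserve $\sigma$ and shift $r$ at the rates $\sigma\tau_1'$ and $\sigma\tau_3'$. Direct differentiation shows that the second flow is
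$$(z,\theta,r)\mapsto\big(\phi_{s\chi}z,\ \theta,\ r+s\chi'\,h_{s\chi}(\phi_{s\chi}z)\big)\;,\qquad\chi=\chi(\theta)\;.$$

Let $z\in X_\pm$. It is an extremum of $\sigma$, so the first map keeps $z$ fixed and adds $\pm t(2-\beta_0-\beta_1)$ to $r$. The second map changes $r$ by at most $E\|\chi'\|$. It sends $z$ to $z$ if $\theta\in I_0$, and to $\phi(z)$ if $\theta\in I_1$. Since $\sigma(\phi z)=\mp1$, the third map adds $\pm t(\beta_0+\beta_1)$ to $r$. The total shift differs from $\pm2t$ by at most $E\|\chi'\|$. Thus the image of $X_\pm\times\{|r|\leq2\}$ lies in $\{\pm r\geq3\}$.

The three Hamiltonians, and the values of $|r|$ along all trajectories starting in $\{|r|\leq2\}$, are bounded in terms of $E$ alone. Take $\lambda$ large enough and multiply the Hamiltonians by a cut-off function of $r$ which equals $1$ near these trajectories and vanishes near the poles of $S_\lambda$.
\end{proof}

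\medskip
\noindent{\bf Proof of Theorem \ref{thm-sharp}:}
Fix an integer $n\geq\max(4,4/\eta)$.

\medskip
\noindent{\sc Step 1: the manifold.} Let $\lambda,E'$ be given by Lemma \ref{lem-lift} for $E=\pi$. Let $\lambda'$ be given by the same lemma for $E_1=\max(nE',\pi\lambda)$. Put
$$Q=(S_1\times S_\lambda)^n\;,\qquad M=Q\times S_{\lambda'}\;.$$
Write $q_1,\dots,q_n$ for the points of the factors $S_1$, write $r_1,\dots,r_n$ for the heights on the factors $S_\lambda$, and $r_0$ for the height on $S_{\lambda'}$. The set $U=\{r_0>1/2\}$ is displaced by a half-turn.

Each of the following compact subsets of $Q$ can be displaced at cost at most $E_1$:
\begin{itemize}
\item[(a)] $\{r_i\geq1\}$ and $\{r_i\leq-1\}$, where $1\leq i\leq n$;
\item[(b)] $\{|r_i|\leq2\text{ for all }i\geq1,\text{ and }|a_i\cdot q_i|\geq\delta\text{ for some }i\}$, where $a_i\in\R^3\setminus\{0\}$ and $\delta>0$ are arbitrary.
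\end{itemize}
For (a), use a half-turn. For (b), apply Lemma \ref{lem-lift} on each factor $S_1\times S_\lambda$, with $X_\pm=\{\pm a_i\cdot q_i\geq\delta\}$ and with a half-turn exchanging $X_+$ and $X_-$. The product of the resulting $n$ maps sends every point of the set (b) to a point with $|r_i|\geq3$ for some $i$.

Let $K$ be any of these sets. Lemma \ref{lem-lift} with $X_+=K$ and $X_-=\emptyset$ shows that $K\times\{|r_0|\leq2\}$ is dominated by $U$. The sets $K\times\{r_0\geq1\}$ and $K\times\{r_0\leq-1\}$ are obviously dominated by $U$ as well.

\medskip
\noindent{\sc Step 2: the barriers.} Let $k\geq8$ be an integer, and put $\delta=k^{-4}/400$ and $I=\{1/k,2/k,\dots,1\}$. For $t\in I$ set $a(t)=(t,t^2,1)$ and
$$p_t(x,y)=(tx+t^2y)^2-(1-x^2-y^2)\;.$$
For $q=(x,y,z)\in S_1$ we have $p_t(x,y)=(a(t)\cdot q)(tx+t^2y-z)$, and therefore
\begin{equation}\label{eq-pa}
|p_t(x,y)|\leq2\,|a(t)\cdot q|\;.
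\end{equation}

We claim that for each $(x,y)\in\R^2$ at most four values $t\in I$ satisfy $|p_t(x,y)|\leq4\delta$. Indeed, $p_t(x,y)$ is a polynomial in $t$ of degree at most $4$. Among its coefficients are $y^2$, $x^2$ and $-(1-x^2-y^2)$, so some coefficient has modulus at least $1/3$. If there were five such values, Lagrange interpolation would bound every coefficient by $5\cdot6k^4\cdot4\delta=0.3$. This proves the claim.

Fix a smooth function $\psi:\R\to[0,1]$ equal to $1$ on $[-2,2]$ and supported in $[-4,4]$. For $\bt=(t_1,\dots,t_n)\in I^n$ define functions on $\R^{2n}$ by
$$v_\bt=\prod_{i=1}^n\psi\big(p_{t_i}(x_i,y_i)/\delta\big)\;,\qquad\Sigma=\sum_\bt(1-v_\bt)^4\;,\qquad\rho_\bt=(1-v_\bt)^4/\Sigma\;.$$
By the claim, each point lies in the supports of at most $4^n$ of the functions $v_\bt$. Hence $\Sigma\geq k^n-4^n\geq k^n/2$. The $\rho_\bt$ thus form a partition of unity, and they are fourth powers of smooth functions.

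Let $\Phi:(S_1)^n\to\R^{2n}$ be the product of the projections $(x,y,z)\mapsto(x,y)$. On its image $|\nabla v_\bt|\leq\const\cdot k^4$, and so
\begin{equation}\label{eq-L}
\sum_\bt|\nabla\rho_\bt|\leq\frac2\Sigma\sum_\bt|\nabla(1-v_\bt)^4|\leq\const\cdot k^{4-n}\;,
\end{equation}
with constants depending only on $n$. By \eqref{eq-pa}, at every point of the support of $\rho_\bt\circ\Phi$ we have $|a(t_i)\cdot q_i|\geq\delta$ for some $i$.

\medskip
\noindent{\sc Step 3: the partition and its noise.} Choose a smooth partition of unity $w_-,w_0,w_+$ on $\R$ with supports in $(-\infty,-1]$, $[-2,2]$ and $[1,\infty)$ respectively. For $\bs\in\{-,0,+\}^{n+1}$ put $w_\bs=\prod_{i=0}^nw_{s_i}(r_i)$. The functions
$$f_{\bt,\bs}=(\rho_\bt\circ\Phi)\,w_\bs$$
form a partition of unity on $M$ with $N_k=3^{n+1}k^n$ elements. The projection to $Q$ of the support of $f_{\bt,\bs}$ lies in a set of type (b) if $s_1=\dots=s_n=0$, and in a set of type (a) otherwise. By Step 1 the partition is $U$-dominated.

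We have $T_m(f_{\bt,\bs})=T_m(\rho_\bt\circ\Phi)\otimes T_m(w_\bs)$, and the operators $T_m(w_\bs)$ commute. The map $\Phi$ is tame and does not depend on $k$. Apply Proposition \ref{prop-upper} with the bound \eqref{eq-L}, after cutting off the functions outside a neighborhood of the image of $\Phi$. It shows that $\{T_m(f_{\bt,\bs})\}$ is $(\const\cdot k^{4-n}/\sqrt m)$-commutative for large $m$, with a constant independent of $k$.

Given a large $N$, choose $k$ with $N_k\leq N<N_{k+1}$, and split one function into equal parts to get exactly $N$ elements. Since $k^{4-n}\leq\const\cdot N^{-1+4/n}\leq\const\cdot N^{-1+\eta}$, Lemma \ref{lem-tau} completes the proof.
\qed

\section{Fine partitions}\label{sec-fine}

Here we prove Theorem \ref{thm-fine}. The invariant we use is the signature, or Bott index, which is known to obstruct the approximation of almost commuting matrices by commuting ones \cite{Choi,HL}.

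Let $\dim M=2n$. Choose pairwise anticommuting Hermitian $2^n\times2^n$ matrices $e_0,\dots,e_{2n}$ with $e_l^2=\id$. Their product is a non-zero scalar, while the product of any proper non-empty subset is traceless. For a smooth map $\Phi=(\Phi_0,\dots,\Phi_{2n})$ from $M$ to the unit sphere $S^{2n}$ put
$$D_\Phi=\sum_le_l\otimes T_m(\Phi_l)\;.$$
The {\it signature} of an invertible Hermitian operator is the number of its positive eigenvalues minus the number of its negative ones.

\begin{lemma}\label{lem-sign}
There is a finite family of smooth maps $\Phi:M\to S^{2n}$ such that, for each sufficiently large $m$, one of them has $D_\Phi^2\geq\frac12\id$ and the signature of $D_\Phi$ is non-zero.
\end{lemma}

\begin{proof}
We have $D_\Phi^2=\id+R_0+R_2$, where
$$R_0=\id\otimes\Big(\sum_lT_m(\Phi_l)^2-\id\Big)\;,\qquad R_2=\sum_{k<l}e_ke_l\otimes[T_m(\Phi_k),T_m(\Phi_l)]$$
are both $O(1/m)$. The signature is $\tr\big(D_\Phi(\id+R_0+R_2)^{-1/2}\big)$. Expand it in the binomial series. A word in the $e_l$ of odd length less than $2n+1$ is traceless, so all terms with fewer than $n$ factors $R_2$ vanish. The signature therefore equals
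$$\binom{-1/2}{n}\tr(D_\Phi R_2^n)+O(m^{-n-1}\dim H_m)\;.$$
In $\tr(D_\Phi R_2^n)$ only words with $2n+1$ distinct letters contribute. By (BT4) and \eqref{eq-prod}, up to an error of the same order, this trace is a non-zero constant times $m^{-n}$ times the trace of the quantization of the function
$$\sum_\varpi\operatorname{sgn}(\varpi)\,\Phi_{\varpi(0)}\{\Phi_{\varpi(1)},\Phi_{\varpi(2)}\}\cdots\{\Phi_{\varpi(2n-1)},\Phi_{\varpi(2n)}\}\;.$$
Here $\varpi$ runs over the permutations of $\{0,\dots,2n\}$. By the Pfaffian formula, this function is a non-zero constant multiple of the Jacobian $J_\Phi$ defined by $\Phi^*\mathrm{vol}=J_\Phi\,\omega^n$. Hence the signature is
$$c_nm^{-n}\big(\tr T_m(J_\Phi)+O(m^{-1}\dim H_m)\big)\;,\qquad c_n\neq0\;.$$

For each $z\in M$, wrap a small ball centered at $z$ radially around $S^{2n}$ and send its complement to a pole. This gives a smooth map with $J_\Phi\geq0$ and $J_\Phi(z)>0$. By compactness, finitely many such maps satisfy $\sum_\Phi J_\Phi\geq c>0$. Then $\sum_\Phi\tr T_m(J_\Phi)\geq c\dim H_m$ by (BT1) and (BT2), and the lemma follows.
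\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm-fine}:}
Enlarging $C''$, we may assume that $m$ is large. Take $\Phi$ from Lemma \ref{lem-sign}. Put $\epsilon=\varepsilon+m^{-1/2}$ and $\widehat\Phi_l=T_m(\Phi_l)$. The constants in $O(\cdot)$ below depend only on the metric and the quantization. Suppose that $T_m(f_j)=B(\gamma_j)$ for a POVM $B$ on $\Theta$, and put $\eta=1-\cN(B)$. We must show that $\eta=O(\epsilon^2)$.

Choose a point $z_j$ in the support of each $f_j$ (any point if $f_j=0$). For a fixed $l$ put
$$x_j=\Phi_l(z_j)\;,\qquad\bar x=\sum x_jf_j\;,\qquad\varphi_l=\sum x_j\gamma_j\;.$$
On the support of $f_j$ we have $x_j-\Phi_l=O(\varepsilon)$. Hence $\bar x-\Phi_l=O(\varepsilon)$, and therefore
$$B(\varphi_l)=T_m(\bar x)=\widehat\Phi_l+O(\epsilon)\;,\qquad\|\bar x\|_{G_m}=O(\epsilon)\;.$$
Since $\varphi_l^2\leq\sum x_j^2\gamma_j$,
$$0\leq\Delta_B(\varphi_l)\leq T_m\Big(\sum f_j(x_j-\bar x)^2\Big)+\Delta_{G_m}(\bar x)=O(\epsilon^2)\;.$$
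Thus $\|\varphi_l\|_B=O(\epsilon)$.

Let $u=1$ where $\varphi_0\geq0$ and $u=-1$ elsewhere, and put $S=B(u)$. Then $\Delta_B(u)=\id-S^2$, so $S^2\geq\eta\id$. By \eqref{eq-mult}, $\widehat\Phi_lS=B(\varphi_lu)+O(\epsilon)$, where $B(\varphi_lu)$ is Hermitian. Consequently
$$[\widehat\Phi_l,S]=O(\epsilon)\;,\qquad\widehat\Phi_0S+S\widehat\Phi_0=2B(|\varphi_0|)+O(\epsilon)\;.$$
For $t\geq0$ consider $D_t=D_\Phi+t\,e_0\otimes S$. We get
\begin{align*}
D_t^2&=D_\Phi^2+t^2\,\id\otimes S^2+t\,\id\otimes(\widehat\Phi_0S+S\widehat\Phi_0)+t\sum_{l\geq1}e_le_0\otimes[\widehat\Phi_l,S]\\
&\geq\big(\tfrac12+\eta t^2-c\epsilon t\big)\id
\end{align*}
for some constant $c$.

If $\eta>c^2\epsilon^2/2$, then $D_t$ is invertible for all $t\geq0$, so its signature is constant. For large $t$ it equals the signature of $e_0\otimes S$. This is zero, because conjugation by $e_1\otimes\id$ changes the sign of $e_0\otimes S$. We have reached a contradiction with Lemma \ref{lem-sign}. Hence $\eta\leq c^2\epsilon^2/2\leq c^2(\varepsilon^2+1/m)$.
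\qed

\section{Discussion and further directions}\label{sec-disc}

\noindent{\sc Dependence on the dimension:} The manifold in Theorem \ref{thm-sharp} has dimension $4n+2$, with $n$ about $4/\eta$. Some dependence on the dimension is unavoidable, since on surfaces the lower bound does not decay with $N$. We have not determined the best exponent of $N$ in a fixed dimension greater than two, nor whether $\eta=0$ is attained on a single manifold.

\medskip
\noindent{\sc Back to Poisson brackets:} By \eqref{eq-main}, the partitions in Theorem \ref{thm-sharp} satisfy $\nu_c\leq\const\cdot N^{-2+2\eta}$. As a by-product, the exponent $2$ in Theorem \ref{thm-rigid}, whose optimality was asked about in \cite[Section 3]{P1}, cannot be lowered for all manifolds at once. In particular, for $\eta<1$ these manifolds admit no $N$-independent bound of the kind proposed in \cite[Question 8.1]{P2}.

\medskip
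\noindent{\sc Two notions of noise:} Our lower bounds have no counterpart for the inherent noise of \cite{P2}, which tests $B$ only on the functions $\sum x_j\gamma_j$. We tested $B$ on oscillating exponentials and on signs of such functions. The ratio of the systematic noise to the inherent noise is thus at least of order $\sqrt m$ for every Poisson non-commutative partition, and of order $m$ for fine smooth ones.

\medskip
\noindent{\sc Subsets of large diameter:} Theorem \ref{thm-fine} does not cover partitions into sets which are merely dominated by a displaceable set. For those, the question from \cite{P1} on the non-commutativity of $\{G_m(X_j)\}$ is not settled here.

\begin{thebibliography}{99}

\bibitem{AD} Alizadeh, H., Deshmukh, Y., {\it Relative symplectic cohomology and spectral capacity}, arXiv:2612.42663.

\bibitem{BMS} Bordemann, M., Meinrenken, E., Schlichenmaier, M., {\it Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Comm. Math. Phys. {\bf 165} (1994), 281--296.

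\bibitem{BLT} Buhovsky, L., Logunov, A., Tanny, S., {\it Poisson brackets of partitions of unity on surfaces}, Comment. Math. Helv. {\bf 95} (2020), 247--278.

\bibitem{CP} Charles, L., Polterovich, L., {\it Sharp correspondence principle and quantum measurements}, arXiv:1510.02450.

\bibitem{Choi} Choi, M.-D., {\it Almost commuting matrices need not be nearly commuting}, Proc. Amer. Math. Soc. {\bf 102} (1988), 529--533.

\bibitem{EP} Entov, M., Polterovich, L., {\it Rigid subsets of symplectic manifolds}, Compos. Math. {\bf 145} (2009), 773--826.

\bibitem{EPZ} Entov, M., Polterovich, L., Zapolsky, F., {\it Quasi-morphisms and the Poisson bracket}, Pure Appl. Math. Q. {\bf 3} (2007), 1037--1055.

\bibitem{HHO} Haim-Kislev, P., Hind, R., Ostrover, Y., {\it On the existence of symplectic barriers}, Selecta Math. {\bf 30} (2024).

\bibitem{H} Hastings, M.B., {\it Making almost commuting matrices commute}, Comm. Math. Phys. {\bf 291} (2009), 321--345.

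\bibitem{HL} Hastings, M.B., Loring, T.A., {\it Almost commuting matrices, localized Wannier functions, and the quantum Hall effect}, J. Math. Phys. {\bf 51} (2010), 015214.

\bibitem{Ish} Ishikawa, S., {\it Spectral invariants of distance functions}, arXiv:1507.02760.

\bibitem{J} Janssens, B., {\it Unifying decoherence and the Heisenberg principle}, arXiv:quant-ph/0606093.

\bibitem{KS} Kachkovskiy, I., Safarov, Y., {\it Distance to normal elements in $C^*$-algebras of real rank zero}, J. Amer. Math. Soc. {\bf 29} (2016), 61--80.

\bibitem{LM} Lalonde, F., McDuff, D., {\it The geometry of symplectic energy}, Ann. of Math. {\bf 141} (1995), 349--371.

\bibitem{Lin} Lin, H., {\it Almost commuting selfadjoint matrices and applications}, Fields Inst. Commun. {\bf 13} (1997), 193--233.

\bibitem{Pay} Payette, J., {\it The Poisson bracket invariant on surfaces}, arXiv:1803.09741.

\bibitem{P1} Polterovich, L., {\it Quantum unsharpness and symplectic rigidity}, Lett. Math. Phys. {\bf 102} (2012), 245--264.

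\bibitem{P2} Polterovich, L., {\it Symplectic geometry of quantum noise}, Comm. Math. Phys. {\bf 327} (2014), 481--519.

\bibitem{SSVZ} Sackel, K., Song, A., Varolgunes, U., Zhu, J.J., {\it On certain quantifications of Gromov's nonsqueezing theorem}, Geom. Topol. {\bf 28} (2024).

\bibitem{Sey} Seyfaddini, S., {\it Spectral killers and Poisson bracket invariants}, arXiv:1405.3807.

\bibitem{Tan} Tanny, S., {\it A max inequality for spectral invariants of disjointly supported Hamiltonians}, arXiv:2102.07487.

\bibitem{Voi} Voiculescu, D., {\it Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) {\bf 45} (1983), 429--431.

\end{thebibliography}

\end{document}
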